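\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SP}{\Sigma\Pi}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\Cop}{\mathrm{Cop}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\que}{\mathord{?}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lr}{\mathsf{L}}
\newcommand{\Rr}{\mathsf{R}}

\title{Sums, Products, Fixed Points,\\ and the Equality of Infinite Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

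\begin{document}
\maketitle

\begin{abstract}
We settle the decidability of equality for circular proofs of additive linear
logic with least and greatest fixed points. Cut-free circular proofs on two
channels are finite-state processes between recursive protocols. We show that
two such processes are equal in every $\mu$-bicomplete category exactly when no
finite test distinguishes them. Their equality is therefore decidable, with both
units present and with any alternation of fixed points. The result is sharp.
Equality is undecidable for cut-free proofs on three channels, and for proofs
with cuts on two channels. In particular, the word problem for free
$\mu$-bicomplete categories is undecidable.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The additive connectives of Girard's linear logic~\cite{Gir} can be read as a
language for communication. A formula is a protocol, which says who may send the
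next event along a channel. A proof is a process that mediates between the
protocols in its sequent. This reading grew out of Joyal's work on free
bicomplete categories~\cite{Joy}. Cockett and Seely~\cite{CS} developed it for
sequents with one formula on each side, and Pastro's thesis~\cite{Pas} extended
it to any number of channels. The central question in this work is when two
proofs are the same process. The thesis ends by naming two missing pieces: the
multiplicatives, and infinite processes, which call for fixed points and
circular proofs. This paper takes up the central question for infinite processes.

For finite processes on two channels the answer is known, but the units make it
delicate. The decision procedure of~\cite{CS}, on which that of the thesis is
modelled, does not handle them. Cockett and Santocanale~\cite{CSa} gave a
polynomial-time procedure that does, and Heijltjes~\cite{Hei} gave canonical
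proof nets. The multiplicatives were added in~\cite{CP}, and their units make
equality PSPACE-hard~\cite{HH}.

For infinite processes the models are Santocanale's $\mu$-bicomplete
categories~\cite{SanG}. Santocanale~\cite{SanC} showed that a cut-free circular
proof denotes a unique map in each of them. Fortier and Santocanale~\cite{FS}
added cut, and showed that every map of the free $\mu$-bicomplete category is
then denoted by a proof. Much has since been learned about cut elimination and
expressive power (see, e.g., \cite{BDS,CD}). As far as we know, the equality of
these maps had not been settled, with or without cuts.

Call a map denoted by a cut-free circular proof a \emph{process}. Write
$f\approx g$ if the processes $f,g:x\to y$ have equal composites
$X\to x\to y\to Y$ with all processes $X\to x$ and $y\to Y$ in which $X$ and $Y$
contain no fixed points.

\begin{thmA}
For processes $f,g:x\to y$ the following are equivalent:
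\begin{enumerate}
\item[(i)] $f=g$ in every $\mu$-bicomplete category;
\item[(ii)] $f=g$ in every locally presentable category;
\item[(iii)] $f\approx g$.
\end{enumerate}
It is decidable whether these conditions hold.
\end{thmA}

Thus the finitary laws of sums, products, initial algebras and final coalgebras
prove every equation between finite-state processes that survives testing. This
extends two decidability results, that of~\cite{CS,CSa} for finite sums and
products and that of Bird~\cite{Bir} for deterministic two-tape automata.
Neither of its restrictions can be removed.

\begin{thmB}
\begin{enumerate}
\item[(i)] The word problem for the free $\mu$-bicomplete category is
undecidable, even without atoms and for maps of one fixed type.
\item[(ii)] Equality of cut-free circular proofs of one fixed three-channel
sequent is undecidable.
\end{enumerate}
\end{thmB}

There are two obstacles to Theorem~A. First, injections need not be monic. Equal
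processes may differ at infinitely many places, and whether a difference matters
depends on what happens in other branches of the proof. We show that the places
that do not matter form a regular set, and that they can all be overwritten by
one provable equation. Second, equal processes may serve their two channels at
different speeds, so that one runs arbitrarily far ahead of the other. We show
that only finitely many behaviours occur between them all the same.

\paragraph{Outline of this paper}
Section~\ref{sec:prelim} collects facts about finite sums and products.
Section~\ref{sec:proc} defines protocols and processes, and
Section~\ref{sec:tests} studies tests. The two obstacles are dealt with in
Sections~\ref{sec:units} and~\ref{sec:complete}, the latter ending with the proof
of Theorem~A. Section~\ref{sec:undec} proves Theorem~B.

\paragraph{Contributions of this paper}
Sections~\ref{sec:prelim} and~\ref{sec:proc} are background, and the results we
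quote are stated there. Sections~\ref{sec:tests}--\ref{sec:undec} are new, but
they borrow several ideas. The division of maps into definite and indefinite ones
is from~\cite{CSa}. Lemma~\ref{lem:filter} is modelled on filtration in modal
logic. The diagram of Section~\ref{sec:closed} adapts Bird's closed
diagrams~\cite{Bir}. The encoding of a computation by two two-tape automata goes
back to Rabin and Scott~\cite{RS}.

\section{Categorical Preliminaries}\label{sec:prelim}

This section fixes notation and recalls the finite theory. Every definition and
statement in Sections~\ref{sec:prelim}--\ref{sec:complete} has a dual, which we
use freely.

\subsection{Sums, products and units}

Composition is diagrammatic: $fg$ is $f$ followed by $g$. A sum $Y=\sum_bY_b$ has
injections $\sigma_b$ and cotuples $\{f_b\}_b$. A product $X=\prod_aX_a$ has
projections $\pi_a$ and tuples $\tup{f_a}_a$. The empty sum and product are $0$
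and $1$, with maps $\que:0\to Y$ and $\bang:X\to1$. We reserve the names
\[
\iota:Y\to Y+1,\qquad \iota':1\to Y+1,\qquad \varpi:X\times0\to X
\]
for these particular injections and this projection.

An object is \textbf{pointed} if it has a point $p:1\to Y$, and
\textbf{copointed} if it has a copoint $c:X\to0$. A map is pointed if it has the
form $\bang p$, and copointed if it has the form $c\que$. It is
\textbf{indefinite} if it is pointed or copointed, and \textbf{definite}
otherwise. Any composite with an indefinite map is indefinite. A pointed map
factors through every projection. For any copoint $c$ of $X$ and point $p$ of $Y$,
\begin{equation}\label{eq:zero}
c\que=\bang p .
\end{equation}
So there is just one indefinite map from a copointed object to a pointed one.

An injection $Y_b\to Y$ is \textbf{lossy} if $Y$ is pointed and $Y_b$ is not. A
projection $X\to X_a$ is lossy if $X$ is copointed and $X_a$ is not.

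\subsection{Softness}

Fix a countable set of atoms, and let $\SP$ be the free category with finite sums
and products on it.

\begin{theorem}[\cite{CS,CSa}]\label{thm:finite}
Equality in $\SP$ is decidable, and the following hold.
\begin{enumerate}
\item[(S)] Let $h:X\to Y$, where $X$ is a product or an atom, $Y$ is a sum or an
atom, and they are not both atoms. Form the graph whose vertices are the
factorizations $h=\pi_ak$ and $h=k\sigma_b$, with an edge between
$\pi_a(m\sigma_b)$ and $(\pi_am)\sigma_b$ whenever $h=\pi_am\sigma_b$. This graph
is nonempty and connected.
\item[(P1)] If $h\sigma_b$ factors through another injection, then $h$ is
copointed.
\item[(P2)] An injection that is not lossy is monic. In particular $\que:0\to Y$
is monic if $Y$ is unpointed.
\end{enumerate}
\end{theorem}

Property (S) is softness together with the atomicity of generators, and (P1) is
the weak disjointness of~\cite{CSa}. The statements for finite families follow
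from the binary ones for (P1) and (P2) by grouping summands. We need three
consequences.

\begin{lemma}\label{lem:P}
The following hold in $\SP$, where $Y$ is the codomain of $\sigma_b$.
\begin{enumerate}
\item[(P3)] If $h\sigma_b$ is copointed, so is $h$. If $h\sigma_b$ is pointed,
then $h$ is indefinite.
\item[(P4)] If $h\sigma_b$ factors through $\pi_a$, then either $h$ does, or $h$
is copointed and $Y$ is pointed.
\item[(P5)] If $\varpi h=\varpi\pi_ak$, then $h$ factors through $\pi_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(P3) Sending the other summands to $1$ shows that $\iota:Y_b\to Y_b+1$ factors
through $\sigma_b$. So if $h\sigma_b$ is copointed then $h\iota$ is copointed and
factors through $\iota'$, and (P1) applies. If $h\sigma_b=\bang p$, write
$p=p'\sigma_{b'}$ by (S). If $b'\ne b$, use (P1). If $b'=b$, then $Y_b$ is pointed
and (P2) gives $h=\bang p'$.

(P4) By (S) the vertex $h\sigma_b$ meets an edge, so $h=\pi_{a'}m$ for some $a'$.
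If $a'\ne a$, then $h\sigma_b$ is pointed by the dual of (P1). So $Y$ is pointed
and $h$ is indefinite. If $h$ is pointed it factors through $\pi_a$.

(P5) Regard $X\times0$ as a single product, with the $\varpi\pi_{a'}$ among its
projections, and use induction on the codomain of $h$. If it is a product, argue
on each component. Otherwise (S) gives two cases. If $h=\pi_{a'}m$ with
$a'\ne a$, then $m$ is pointed by the dual of (P1), so $h$ is pointed. If
$h=m\sigma_b$, apply (P4) to $(\varpi m)\sigma_b$. Either $\varpi m$ factors
through $\varpi\pi_a$ and induction applies, or $\varpi m$ is copointed and the
codomain of $h$ is pointed. In the latter case $m$ is indefinite by the dual of
(P3), so $h$ is pointed by~\eqref{eq:zero}.
\end{proof}

\subsection{$\mu$-Bicomplete categories}

A category is \textbf{$\mu$-bicomplete} if it has finite sums and products, and
the parameterized initial algebras and final coalgebras of all functors built
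from these four operations. Every locally presentable category is
$\mu$-bicomplete~\cite{SanG}. Let $\cat F$ be the free $\mu$-bicomplete category
on our atoms. It is the term model of a recursive set of Horn axioms, so its
equality is recursively enumerable. Unless another category is named, equality
means equality in $\cat F$, that is, in all $\mu$-bicomplete categories under all
interpretations of the atoms.

Let $\cat V$ be the category of presheaves on $\SP$ that send finite sums to
products. It is locally presentable, and the Yoneda embedding $\SP\to\cat V$
preserves finite sums and products. Hence $\SP\to\cat F$ is faithful.

\section{Protocols and Processes}\label{sec:proc}

In this section we present formulas as graphs and circular proofs as systems of
equations, following~\cite{SanG,SanC,FS}.

\subsection{Formulas as protocols}

A \textbf{protocol} is a finite directed graph in which each node is a sum, a
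product, or an atom with no outgoing edges. Each node has a natural number as its
priority. Edges are called \textbf{events}, and the event $a$ leads from $x$ to a
node written $xa$. An infinite path is \textbf{even} or \textbf{odd} according to
the greatest priority that occurs on it infinitely often.

Each node denotes an object of $\cat F$, with odd priorities read as initial
algebras and even ones as final coalgebras. Every formula with fixed points arises
in this way~\cite{SanG}. A sum node $x$ is the sum of the $xa$, and a product node
is their product; we suppress the isomorphisms. We add nodes to protocols as
needed, so that $x\times0$ and $y+1$ are nodes. A node is \textbf{finite} if no
cycle can be reached from it.

\subsection{Proofs as processes}

\begin{definition}
A \textbf{system} is a finite set of unknowns $z:x\to y$, each with one well-typed
equation of one of the following forms, where $k$ is a map of $\cat F$:
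\[
\underbrace{z=\{z_a\}_a\qquad z=\pi_az'}_{\text{left}}\qquad\quad
\underbrace{z=\tup{z_b}_b\qquad z=z'\sigma_b}_{\text{right}}\qquad\quad
\underbrace{z=k}_{\text{constant}}
\]
A \textbf{branch} passes repeatedly from an unknown to one on the right-hand side
of its equation. The events used at left equations form a path, the \textbf{left
trace} of the branch, and those used at right equations form its \textbf{right
trace}. The system is \textbf{guarded} if every infinite branch has an infinite
odd left trace or an infinite even right trace.
\end{definition}

\begin{theorem}[\cite{SanC,FS}]\label{thm:unique}
A guarded system has exactly one solution in $\cat F$. The same holds for a finite
system of equations $z=\{z_ak_a\}_a$, $z=\pi_az'k$ and $z=k$, with fixed maps
$k_a$ and $k$, in which every infinite branch has an odd left trace.
\end{theorem}

The second sentence is the case of the soundness theorem of~\cite{FS} in which
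cycles pass only through left rules and left premises of cuts. We refer to
Theorem~\ref{thm:unique} as \emph{uniqueness}, and give an unknown and its value
the same name.

A \textbf{cut-free circular proof} is a guarded system whose only constants are
identities of atoms. A \textbf{process} is the value of an unknown in such a
system. If all constants of a guarded system are processes, then so are all its
values. A process between finite nodes unfolds to a finite term, so these
processes are exactly the maps of $\SP$.

\begin{example}\label{ex:words}
Fix a two-letter alphabet $I$, write $2=1+1$, and put
\[
W\!\cdot Z=\mu X.\;Z+\textstyle\sum_{i\in I}X,\qquad
Z^W=\nu X.\;Z\times\prod_{i\in I}X .
\]
In both protocols we call the event leading to $Z$ the end marker $\$$.
\begin{enumerate}
\item A deterministic two-tape automaton is a process $W\!\cdot1\to2^W$. It
receives one tape on each channel and then outputs its verdict. By
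Theorem~A(ii), two automata give equal processes exactly when they accept the same
pairs of words.
\item Let $A$ be an atom. For $j=0,1$ let
$f_j:W\!\cdot(A+(0\times0))\to W\!\cdot A$ copy its input, and use the projection
$\pi_j$ if the input ends in $0\times0$. Then $f_0\ne f_1$, but
$f_0\iota=f_1\iota$ by~\eqref{eq:zero} and Theorem~A(ii).
\end{enumerate}
\end{example}

The next lemma is the usual composition of finite-memory strategies
(cf.~\cite{SanL}).

\begin{lemma}\label{lem:compose}
Processes form a category with finite sums and products, and composition is
effective.
\end{lemma}

\begin{proof}
The identity solves the system that copies each event, which is guarded. To
compose, take an unknown $pq$ for each pair of unknowns $p:x\to y$ and $q:y\to z$.
Use the equation of $p$ if it is a left one, and otherwise that of $q$ if it is a
right one. In the remaining cases either both are atomic identities, or they
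exchange an event on $y$, which gives a silent equation $pq=p'q'$.

Consider an infinite branch and its trace on $y$. If that trace is infinite and
odd, the guard of $p$ makes the trace on $x$ odd. If it is infinite and even, the
guard of $q$ makes the trace on $z$ even. If it is finite, one of $p$ and $q$ runs
forever and meets its guard on $x$ or on $z$. So there are no silent cycles, and
eliminating the silent equations leaves a guarded system.
\end{proof}

From now on, points and copoints are required to be processes. Consider the
parity game on a protocol in which Player moves at sums and Opponent at products.
Player wins the even plays and those ending at an empty product. Such games are
positionally determined~\cite{EJ}.

\begin{lemma}\label{lem:dich}
A node $y$ is pointed exactly when Player wins from it. Otherwise there is a
process $\tau:y\to\Omega$, where $\Omega$ is a finite sum of atoms.
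\end{lemma}

\begin{proof}
A positional winning strategy for Player is a circular proof of $1\to y$, and one
for Opponent is a circular proof of $y\to\Omega$. There is no map $1\to\Omega$, as
we see by interpreting the atoms as empty sets.
\end{proof}

\section{Testing Semantics}\label{sec:tests}

The purpose of this section is to carry (P1)--(P5) over to processes, and to prove
that $\approx$ is equality on indefinite processes.

\subsection{Tests}

A \textbf{left test} of $x$ is a process $s:X\to x$ with $X$ finite. A
\textbf{right test} of $y$ is a process $t:y\to Y$ with $Y$ finite. We write
$f\approx g$ if $sft=sgt$ for all tests $s$ and $t$. By Lemma~\ref{lem:compose},
composition respects $\approx$.

A test is \emph{larger} than another if the latter factors through it. Cotupling
and tupling show that tests are directed. If $x$ is a product, each left test lies
below a \textbf{product test} $\prod_as_a$, and we compare product tests factor by
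factor. By Lemma~\ref{lem:dich}, the codomain of a sufficiently large right test
of $y$ is pointed exactly when $y$ is.

Say that $f$ is \textbf{observably} pointed, or copointed, if every $sft$ is so.
Say that it observably factors through $\pi_a$ if $sft$ factors through $\pi_a$
for every product test $s$ and every $t$. These properties respect $\approx$. If
one of them fails on a test, it fails on all larger ones. An observably pointed
process has a pointed codomain.

\begin{lemma}\label{lem:transfer}
Properties (P1)--(P5) hold for processes, with $\approx$ in place of equality and
with the properties of maps read observably.
\end{lemma}

\begin{proof}
Test the codomain of $\sigma_b$ by a sum of tests of its summands, each so large
that its codomain is pointed exactly when the summand is. Where a projection
$\pi_a$ is mentioned, use a product test $s$, and in (P5) use $s\times\id_0$. The
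hypothesis then gives the hypothesis of the finite statement. If every alternative
of the conclusion failed observably, all would fail on one sufficiently large
test, contradicting the finite statement.
\end{proof}

\subsection{Indefinite processes}

\begin{proposition}\label{prop:indef}
An observably copointed process is copointed, and dually. If $f$ is indefinite and
$f\approx g$, then $f=g$.
\end{proposition}

\begin{proof}
\emph{Step 1: indefinite processes $f\approx g:x\to y$ are equal.}
By~\eqref{eq:zero} and duality we may assume that $y$ is unpointed, $f=c\que$ and
$g=c'\que$. Then $c\approx c'$ by (P2). Circular proofs of $c$ and $c'$ use only
left equations. Consider pairs of their unknowns that have the same domain and are
related by $\approx$. At a sum the components are again related. At a product both
use the same projection, by the dual of (P1), and their successors are related, by
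the dual of (P2). So the pairs form a guarded system solved by both coordinates,
and $c=c'$.

\emph{Step 2: an observably copointed $q:x\to y$ satisfies $q\approx c\que$ for
some copoint $c$.} The node $x$ is copointed. If $y$ is pointed, any copoint will
do, by~\eqref{eq:zero}. Otherwise take a circular proof of $q\tau:x\to\Omega$. All
its codomains are unpointed, so by (P3) and its dual all its reachable unknowns are
observably copointed. Hence none is an atomic identity. Deleting the injections
gives a circular proof of a copoint $c$, and $q\tau=c\que$ by uniqueness. Now take
tests $s$ and $t$, and write $sq\tup{t,\tau}=c_0\que$. The second component gives
$c_0=sc$ by (P2). The first then gives $sqt=sc\que$.

\emph{Step 3.} In a circular proof, consider the unknowns $q$ that are observably
pointed or observably copointed. They are closed under successors, by (P3) and its
dual. By Steps 1 and 2, each has a unique indefinite process $v(q)\approx q$. If
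$q=\{q_a\}_a$, then $\sigma_av(q)$ is indefinite and $\approx q_a$, so it is
$v(q_a)$. If $q=\pi_aq'$, then $\pi_av(q')$ is indefinite and $\approx q$, so it is
$v(q)$. Right equations are dual. Thus $v$ solves the equations, and $q=v(q)$. Both
claims follow.
\end{proof}

\subsection{Contexts}

Fix a cut-free circular proof, and let $Q$ be the finite set of its values. A
\textbf{$Q$-context} is a value of a guarded system that has only right equations
and constants from $Q$. The unknowns with constant equations are its
\textbf{leaves}. Members of $Q$ and pointed processes are $Q$-contexts.
Substituting $Q$-contexts for the leaves gives a $Q$-context.

\begin{lemma}\label{lem:context}
Let $h:x\to y$ be a $Q$-context. If $x$ is a sum, then $\sigma_ah$ is a
$Q$-context. If $h$ observably factors through $\pi_a$, then $h=\pi_ak$ for a
$Q$-context $k$.
\end{lemma}

\begin{proof}
By adding the right equations of the fixed proof, we may assume that every leaf is
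an unknown of that proof with a left equation. If $x$ is a sum, replace each leaf
$\{q_{a'}\}_{a'}$ by $q_a$.

For the second claim, follow the branches from $h$, stopping at leaves and at
observably pointed unknowns. The latter are pointed, by
Proposition~\ref{prop:indef}. By (P4) and~\eqref{eq:zero}, every unknown reached
observably factors through $\pi_a$. By the dual of (P1), a leaf reached that is not
pointed has the form $\pi_aq$. Change the domain to $xa$, replace each such leaf by
$q$, and keep the points. This defines $k$, and $h=\pi_ak$ by uniqueness.
\end{proof}

So the word ``observably'' may be dropped: (P1)--(P5) hold for processes up to
$\approx$.

\subsection{Residuals}

We use two weaker equivalences:
\[
h\asymp h'\iff\varpi h\approx\varpi h',\qquad\qquad
h\sim h'\iff\varpi h\iota\approx\varpi h'\iota .
\]
Composition respects both, since $\varpi$ and $\iota$ are natural. The map
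$\varpi:xa\times0\to xa$ factors through $\varpi\pi_a$. So a projection can be
cancelled from both sides of $\asymp$ or $\sim$. Dually, an injection can be
cancelled from both sides of $\sim$.

A \textbf{residual} of $h:x\to y$ along an event $a$ at $x$ is $\sigma_ah$ if $x$
is a sum, and any process $k$ with $h=\pi_ak$ if $x$ is a product. Iterating gives
residuals along finite paths from $x$. Put
\begin{align*}
\Live(h)&=\{u\mid h\text{ has a residual along }u\},\\
\Cop(h)&=\{u\mid h\text{ has a copointed residual along a prefix of }u\}.
\end{align*}
The dual of $\Cop(h)$ is a set $\Pt(h)$ of paths from $y$. We write $\varepsilon$
for the empty path and $U/a=\{u\mid au\in U\}$.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(i)] If $h\asymp h'$ and $h$ has a residual $k$ along $u$, then $h'$ has
residuals along $u$. All of them are $\asymp k$, and they equal $k$ if $k$ is
copointed. Hence, if $k$ is a residual of $h$ along $a$, then
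$\Live(h)/a=\Live(k)$, and $\Cop(h)/a=\Cop(k)$ unless $h$ is copointed.
\item[(ii)] $\Live(h)\subseteq\Live(hk)$ and $\Cop(h)\subseteq\Cop(hk)$.
\item[(iii)] $\Cop(h\sigma_b)=\Cop(h)$. If the codomain of $\sigma_b$ is unpointed,
then also $\Live(h\sigma_b)=\Live(h)$, and whenever $h\sigma_b$ has the residual
$c\que$ along $u$, so does $h$.
\item[(iv)] If $h\sim h'$, then $\Cop(h)=\Cop(h')$. If moreover $h$ is not
copointed, then $h$ and $h'$ factor through the same projections.
\item[(v)] Let $h$ have an unpointed codomain. If $h$ is copointed, so are its
residuals. Every infinite path whose finite prefixes lie in $\Live(h)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use induction on $u$, with (P5) and cancellation at products. If $k$ is
copointed, then $\varpi$ is split epic on its domain, so $\asymp$ is $\approx$
there and Proposition~\ref{prop:indef} applies. Part (ii) is immediate.

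(iii) Let $h\sigma_b$ have a residual $k$ along $u$. By induction on $u$, using (i)
and (P4), either $h$ has a residual $k'$ along $u$ with $k\asymp k'\sigma_b$, or
$u\in\Cop(h)$ and the codomain of $\sigma_b$ is pointed. In the first case, if
$k=c\que$ then $k'\sigma_b=c\que$, so $k'$ is copointed by (P3). If the codomain is
unpointed, then $k'=c\que$ by (P2) and Proposition~\ref{prop:indef}.

(iv) We have $h\iota\asymp h'\iota$. Apply (i), (iii) and (P4).

(v) The first claim follows from the dual of (P3). For the second, let $u$ be such
a path. We build a branch in a circular proof of $h$. At a tuple we follow
Opponent's winning strategy, so that the codomain stays unpointed. At a left
equation we follow $u$. By (i)--(iii), the prefixes of the unused part of $u$ are
always live for the current unknown. In particular a projection always agrees with
$u$, since a map that factors through two projections is pointed. The branch is
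therefore infinite. Its right trace is finite or odd, so the guard makes $u$ odd.
\end{proof}

\section{The Additive Units}\label{sec:units}

In this section we choose a canonical residual at each lossy injection and
projection.

Fix a copoint $\kappa_x$ for each copointed node $x$. A \textbf{mask} on $x$ is a
regular set $U$ of finite paths from $x$, closed under extension, whose minimal
members end at copointed nodes. Define $e_U:x\to x$ by $e_U=\kappa_x\que$ if
$\varepsilon\in U$, and otherwise by
\[
e_U=\textstyle\sum_ae_{U/a},\qquad e_U=\prod_ae_{U/a},\qquad e_U=\id
\]
according as $x$ is a sum, a product or an atom. This is a process: it copies
events until it meets $U$. By uniqueness,
\begin{equation}\label{eq:absorb}
e_\emptyset=\id,\qquad e_{U'}e_U=e_{U'}\quad\text{if }U\subseteq U'.
\end{equation}
The dual processes, defined from fixed points $1\to y$, are written $e^V:y\to y$.
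The goal of this section is to prove:

\begin{theorem}\label{thm:rho}
Let $h,h':x\to y$ be processes, with $y$ unpointed.
\begin{enumerate}
\item[(i)] $\Cop(h)$ is a mask, and $\rho(h):=e_{\Cop(h)}h$ satisfies
$\rho(h)\iota=h\iota$.
\item[(ii)] If $h\iota\approx h'\iota$, then $\rho(h)\approx\rho(h')$.
\end{enumerate}
\end{theorem}

\subsection{Reducing contexts to a finite family}

The residuals of $h$ are contexts in which lossy injections may be nested ever
more deeply. We replace them by finitely many contexts in which the nesting is
infinite.

Let $(\Gamma,\sqsubseteq)$ be a finite preorder with a greatest element $\gamma_0$.
For $\gamma\in\Gamma$ let $y_\gamma$ be a node, which is unpointed unless $\gamma$
is the only element $\sqsubseteq\gamma$. Define new nodes of even priority by
\[
B_\gamma=y_\gamma\times\textstyle\prod_{\delta\sqsubseteq\gamma}(B_\delta+1).
\]
Suppose that some elements, including $\gamma_0$, are called \emph{active}, and
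that each active $\gamma$ has a process $l_\gamma:x\to y_\gamma$ as its label. The
\textbf{bundle} of these labels consists of the processes
$g_\gamma:x\to B_\gamma$, for $\gamma$ active, given by the guarded equations
\[
g_\gamma=\tup{l_\gamma,(g_\delta^+)_{\delta\sqsubseteq\gamma}},\qquad
g_\delta^+=\begin{cases}g_\delta\iota&\text{if $\delta$ is active,}\\
\bang\iota'&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:bundle}
Suppose that for each active $\gamma$, the path $u$ has a prefix that lies in
$\Live(l_\gamma)$ and in $\Cop(l_\delta)$ for all active $\delta\sqsubseteq\gamma$.
Then $u\in\Cop(g_{\gamma_0})$.
\end{lemma}

\begin{proof}
We use induction on the length of $u$. Call an active $\gamma$ \emph{spent} if
$l_\delta$ is copointed for all active $\delta\sqsubseteq\gamma$. For spent
$\gamma$ write $l_\gamma=c_\gamma\que$. By~\eqref{eq:zero}, the maps
$c_\gamma\que:x\to B_\gamma$ solve the equations of the spent elements. So for
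these, $g_\gamma$ is copointed and $g_\gamma\iota=\bang\iota'$. If $\gamma_0$ is
spent we are done.

Otherwise, the prefix given for each unspent active $\gamma$ is nonempty. So
$u=au'$, and $l_\gamma$ has a residual $l'_\gamma$ along $a$. Let $g'$ be the
bundle of these labels, with only the unspent elements active. By uniqueness,
$g'_{\gamma_0}$ is a residual of $g_{\gamma_0}$ along $a$.

It remains to check the hypothesis for $g'$ and $u'$. We have
$\Live(l_\gamma)/a=\Live(l'_\gamma)$, and we need
$\Cop(l_\gamma)/a\subseteq\Cop(l'_\gamma)$. If $l_\gamma$ is not copointed, this is
Lemma~\ref{lem:res}(i). If it is, then some other element lies below $\gamma$,
because $\gamma$ is unspent. So $y_\gamma$ is unpointed, and $l'_\gamma$ is
copointed by Lemma~\ref{lem:res}(v).
\end{proof}

\begin{lemma}\label{lem:filter}
There is a finite set $\mathcal H$ of $Q$-contexts with unpointed codomains such
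that every $Q$-context $h$ with an unpointed codomain can be written $h=\hat hk$,
where $k$ is a process, $\hat h\in\mathcal H$ and $\Cop(\hat h)=\Cop(h)$.
\end{lemma}

\begin{proof}
Let $n$ range over the unknowns reachable from $h$ in its system. Call $n$
\emph{low} if its codomain is unpointed, and \emph{marked} if it is low or a leaf.
For low $n$, let $D(n)\subseteq Q$ be the set of values of the low leaves reachable
from $n$ through low unknowns. This set is nonempty: following Opponent's winning
strategy from $n$ must lead to a leaf, because infinite branches are even. For a
leaf that is not low, let $D(n)$ consist of its value. Put
\[
\DD(n)=\{D(m)\mid m\text{ is marked and reachable from }n\},
\]
where $m=n$ is allowed.

Let $\Gamma$ be the set of pairs $\gamma(n)=(D(n),\DD(n))$ for marked $n$,
preordered by inclusion of second components, with $\gamma_0=\gamma(h)$. Make
every element active, and label $(D,\DD)$ by the tuple $l_D=\tup{q}_{q\in D}$. Its
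codomain is pointed only when the element is $(\{q\},\{\{q\}\})$ for a leaf $q$,
and then no other element lies below it. So the bundle is defined. Put
$\hat h=g_{\gamma_0}$. This is a $Q$-context with an unpointed codomain. It depends
only on $(\Gamma,\gamma_0)$, for which there are finitely many possibilities.

\emph{The factorization.} Consider pairs of an unknown $n$ and an element
$\gamma=(D,\DD)$ with $\DD(n)\subseteq\DD$, and with $D(n)\subseteq D$ if $n$ is
low. Define $k_{n,\gamma}$, from $B_\gamma$ to the codomain of $n$, as follows.
Here $\pi_q$ is the projection to the codomain of $q\in D$, the map $\pi_\delta$ is
the projection to $B_\delta+1$, and $p$ is a point of the codomain of $n$.
\[
k_{n,\gamma}=\begin{cases}
\pi_q&\text{if $n$ is a low leaf with value $q$,}\\
\pi_{\gamma(n)}\{\pi_q,\,p\}&\text{if $n$ is another leaf, with value $q$,}\\
\tup{k_{n_b,\gamma}}_b&\text{if }n=\tup{n_b}_b,\\
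k_{n',\gamma}\,\sigma_b&\text{if $n=n'\sigma_b$ and $\sigma_b$ is not lossy,}\\
\pi_{\gamma(n')}\{k_{n',\gamma(n')}\,\sigma_b,\;p\}
&\text{if $n=n'\sigma_b$ and $\sigma_b$ is lossy.}
\end{cases}
\]
The pairs on the right meet the conditions, since a low successor of $n$ forces
$n$ to be low except at a lossy injection. An infinite branch has the right trace
of an infinite branch of the system for $h$, so these equations are guarded. The
composites $g_\gamma k_{n,\gamma}$ satisfy the equations of the unknowns $n$. By
uniqueness, $h=\hat hk_{h,\gamma_0}$.

\emph{The sets $\Cop$.} The factorization gives $\Cop(\hat h)\subseteq\Cop(h)$. For
the converse we use Lemma~\ref{lem:res}(ii) and (iii) twice. First,
$\Cop(n)\subseteq\Cop(m)$ whenever $m$ is reachable from $n$. Second, if a marked
$m$ has the residual $c\que$ along $w$, then so does every member of $D(m)$, with
the same $c$, and hence so does $l_{D(m)}$.

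Now let $u\in\Cop(h)$ and let $n$ be marked. Then $n$ has a copointed residual
along some prefix $w$ of $u$. So $w\in\Live(l_{D(n)})$, and $w\in\Cop(l_D)$ for all
$D\in\DD(n)$. These $l_D$ include the labels of all elements below $\gamma(n)$.
Lemma~\ref{lem:bundle} gives $u\in\Cop(\hat h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}(i)]
Choose $Q$ containing $h$. Since $h\iota=\hat h\iota(k+1)$, it suffices to treat
the members $g$ of $\mathcal H$. Call $g$ \emph{settled} if it is copointed or
$\Cop(g)=\emptyset$. In that case the claim follows from~\eqref{eq:zero}
or~\eqref{eq:absorb}.

If $g$ is not settled, then its domain is a sum or it factors through exactly one
projection. By Lemmas~\ref{lem:context} and~\ref{lem:filter}, along each live event
$a$ it has a residual $g_ak_a$ with $g_a\in\mathcal H$ and $\Cop(g)/a=\Cop(g_a)$.
For the other events $\Cop(g)/a=\emptyset$. As $\mathcal H$ is finite, $\Cop(g)$ is
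regular, and so is a mask.

Take an unknown $\zeta_g$ for each $g\in\mathcal H$. Put $\zeta_g=g\iota$ if $g$ is
settled, and otherwise
\[
\zeta_g=\{\zeta_{g_a}(k_a+1)\}_a\qquad\text{or}\qquad
\zeta_g=\pi_a\,\zeta_{g_a}(k_a+1).
\]
The left trace of a branch from $\zeta_g$ has all its finite prefixes in
$\Live(g)$. So infinite traces are odd, by Lemma~\ref{lem:res}(v), and
Theorem~\ref{thm:unique} applies. Both $g\mapsto g\iota$ and
$g\mapsto e_{\Cop(g)}g\iota$ are solutions, so they agree.
\end{proof}

\subsection{The kernel of a lossy injection}

\begin{proof}[Proof of Theorem~\ref{thm:rho}(ii)]
We use only right tests $t:y\to Y$ with $Y$ unpointed. Call a left test $s$
\emph{safe for $h$} if $s=r\bar s$ for a test $\bar s:X\to x$ such that, for all
sufficiently large $t$ and all $g,g':X\to Y$,
\[
g\sim\bar sht\quad\text{and}\quad g\iota=g'\iota\qquad\text{imply}\qquad rg=rg'.
\]
We may always replace $\bar s$ by a larger test. We claim that $se_U$ is safe for
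$h$, for every test $s$, where $U=\Cop(h)$. Taking $g=\bar sht$ and $g'=\bar sh't$
then gives $se_Uht=se_Uh't$. This proves the theorem, because $\Cop(h')=U$ by
Lemma~\ref{lem:res}(iv).

Suppose that $se_U$ is not safe for $h$. Then $h$ is not copointed, since otherwise
we could take $X=0$. Also $x$ is not an atom, since otherwise $\bar s=\id$ would
do, by (S).

If $x$ is a product, then $h$ factors through a projection. Suppose it does not.
Take a product test $\bar s$ above $se_U$, and $t$, so large that $\bar sht$ is not
copointed and factors through no projection. By Lemma~\ref{lem:res}(iv), $g$
factors through no projection either. So the vertex $g\iota$ is isolated in (S),
and $g=g'$. This would make $se_U$ safe.

Now consider the equation of $s$ in a circular proof. We find a successor of $s$ at
which the claim fails again.
\begin{itemize}
\item If $s=\pi_is'$, then $s'e_U$ is not safe for $h$. If $s=\{s_i\}_i$, then some
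$s_ie_U$ is not safe for $h$, since otherwise we could use a common $\bar s$.
\item If $s=s'\sigma_a$, then $se_U=s'e_{U/a}\sigma_a$, and $s'e_{U/a}$ is not safe
for $\sigma_ah$.
\item If $s=\tup{s_{a'}}_{a'}$ and $h=\pi_ak$, then $s_ae_{U/a}$ is not safe for $k$.
\end{itemize}
Only the last case needs an argument. Suppose that $s_ae_{U/a}$ is safe for $k$.
Write $se_U=r\bar s$, with a product test $\bar s$ so large that $r\pi_a$ and
$\bar s_a$ witness this safety, and $\bar sht=\pi_a\bar s_akt$ is not copointed for
large $t$. Let $g$ and $g'$ be as in the definition. Then $g$ is definite, so
$g\iota$ is definite by (P3), and it factors through $\pi_a$ by
Lemma~\ref{lem:res}(iv). By (P1) and its dual, the graph of $g\iota$ in (S)
involves only $\pi_a$ and $\iota$.

Hence $g$ is joined to $g'$ by steps from $\pi_am$ to $\pi_am'$, where
$m\iota=m'\iota$ and $\pi_am\iota=g\iota$. For each step
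$\pi_am\sim g\sim\pi_a\bar s_akt$, and so $m\sim\bar s_akt$. Safety gives
$r\pi_am=r\pi_am'$. Thus $rg=rg'$, and $se_U$ would be safe for $h$.

Iterating gives an infinite branch from $s$ whose right trace has all its finite
prefixes in $\Live(h)$. Its left trace is finite, since $s$ has a finite domain. So
its right trace is infinite and even, contradicting Lemma~\ref{lem:res}(v).
\end{proof}

\subsection{Canonical residuals}

Let $\lambda(k)=ke^{\Pt(k)}$ be the dual of $\rho$. A \textbf{class} is an
$\approx$-class $n=[h]$ of processes $x\to y$. We use $a$ for events at $x$ and $b$
for events at $y$. The \textbf{canonical residuals} of $n$ are
\[
n\cdot a=\begin{cases}[\sigma_ah]&x\text{ a sum},\\
[k]&h=\pi_ak,\ \pi_a\text{ not lossy},\\
[\lambda(k)]&h=\pi_ak,\ \pi_a\text{ lossy},\end{cases}
\qquad
n\cdot b=\begin{cases}[h\pi_b]&y\text{ a product},\\
[k]&h=k\sigma_b,\ \sigma_b\text{ not lossy},\\
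[\rho(k)]&h=k\sigma_b,\ \sigma_b\text{ lossy}.\end{cases}
\]
They are undefined in the remaining cases. A lossy $\sigma_b$ and $\iota$ factor
through each other. So, by (P2) and Theorem~\ref{thm:rho}, these classes do not
depend on the choices. For lossy $\sigma_b$ we also get
\begin{equation}\label{eq:rho}
\rho(k)\sigma_b=k\sigma_b,\qquad\rho(k)\sim k .
\end{equation}
By (P3), canonical residuals of indefinite classes are indefinite.

\begin{lemma}\label{lem:diamond}
If $n$ is definite and $n\cdot a$ and $n\cdot b$ are defined, then
$(n\cdot a)\cdot b$ and $(n\cdot b)\cdot a$ are defined and equal.
\end{lemma}

\begin{proof}
Let $n=[h]$, and read $\rho$ or $\lambda$ as the identity when the event is not
lossy. If $x$ is a sum and $y$ a product, both sides are $[\sigma_ah\pi_b]$. If $x$
is a sum and $h=k\sigma_b$, then $k$ is not copointed, so
$\sigma_a\rho(k)=\rho(\sigma_ak)$ by Lemma~\ref{lem:res}(i). The third case is dual.

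In the last case $h=\pi_ak\sigma_b$ by (P4), and as before
$\rho(\pi_ak)=\pi_a\rho(k)$. So $(n\cdot b)\cdot a=[\lambda(\rho(k))]$, and dually
$(n\cdot a)\cdot b=[\rho(\lambda(k))]$. These clearly agree unless both events are
lossy. In that case $\rho(k)\sim k\sim\lambda(k)$, so by Lemma~\ref{lem:res}(iv)
and its dual both are the class of $e_{\Cop(k)}\,k\,e^{\Pt(k)}$.
\end{proof}

\section{Completeness and the Decision Procedure}\label{sec:complete}

In this section we rewrite each process so that it uses only canonical residuals.
We then show that the order in which it serves its channels does not matter.

\subsection{Canonical systems}

Call a class, and its members, \textbf{trivial} if it is indefinite or runs between
two atoms, and \textbf{proper} otherwise. A trivial class has just one member, by
Proposition~\ref{prop:indef}. A guarded system whose values are processes is
\textbf{canonical} if the following hold. Each trivial unknown has a constant
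equation. Each proper unknown $z$ has a left or right equation, in which the
successor at each event lies in the corresponding canonical residual of $[z]$.

\begin{proposition}\label{prop:canon}
Every process $f$ is a value of a canonical system.
\end{proposition}

\begin{proof}
Let $q$ range over the unknowns of a circular proof of $f$. Start with the empty
masks and the masks $\Cop(q)$ for $q$ with unpointed codomain, and close under
$U\mapsto U/a$ for $\varepsilon\notin U$. This gives a finite family of masks. Form
the dual family likewise. The new unknowns are the triples $(U,q,V)$, with $U$ and
$V$ from these families, such that
\[
U\subseteq\Cop(q),\qquad V\subseteq\Pt(q),\qquad v:=e_U\,q\,e^V\sim q .
\]
The intended value of the triple is $v$. Thus $(\emptyset,f,\emptyset)$ has value $f$.

If $v$ is trivial, use a constant equation. Otherwise $q$ is proper and
$\varepsilon$ lies in neither $U$ nor $V$. By duality we may suppose that $q$ has a
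right equation. If $q=\tup{q_b}_b$, then $v$ is the tuple of the values of the
triples $(U,q_b,V/b)$. If $q=q'\sigma_b$, then $v=v'\sigma_b$, where $v'$ is the
value of $(U,q',V/b)$. In both cases the new triples satisfy the three conditions,
by Lemma~\ref{lem:res}(i)--(iii) and cancellation.

This gives the required equation unless $\sigma_b$ is lossy. In that case
$\Cop(v')=\Cop(q')$ by Lemma~\ref{lem:res}(iv), so by~\eqref{eq:absorb}
\[
\rho(v')=e_{\Cop(q')}\,e_U\,q'\,e^{V/b}=e_{\Cop(q')}\,q'\,e^{V/b}.
\]
By~\eqref{eq:rho}, the triple $(\Cop(q'),q',V/b)$ satisfies the conditions and
$v=\rho(v')\sigma_b$. We use this triple as the successor.

Each branch of the new system has the traces of a branch of the old one, so the new
system is guarded.
\end{proof}

\subsection{Closing a canonical system}\label{sec:closed}

\begin{proposition}\label{prop:closed}
In a canonical system, $z\approx z'$ implies $z=z'$.
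\end{proposition}

The proof occupies the rest of this subsection. Call a proper class \emph{old} if
it contains an unknown of the system.

A proper class is \emph{left-ready} if its domain is a sum or it factors through a
projection. Its \emph{left events} are all the events at the domain in the first
case, and the event of its unique projection in the second. Accordingly, we write
$\Lr(k_a)$ for $\{k_a\}_a$ or for $\pi_ak_a$. Right-ready classes, right events and
$\Rr(k_b)$ are dual. In any category with sums and products,
$\Lr(\Rr(k_{ab}))=\Rr(\Lr(k_{ab}))$.

Let $L$ and $R$ be the least sets of proper classes such that:
\begin{itemize}
\item $[z]\in L$ if $z$ has a left equation, and $[z]\in R$ if $z$ has a right
equation;
\item if $n\in L\cap R$, then every proper $n\cdot a$ is in $R$ and every proper
$n\cdot b$ is in $L$.
\end{itemize}
By Lemma~\ref{lem:diamond}, members of $L$ are left-ready and members of $R$ are
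right-ready. For $n\in L\cap R$, the class $n\cdot a$ is proper as soon as it is
definite, and it then has the same right events as $n$.

A \emph{left step} goes from $n\in L$ to a proper $n\cdot a$. A \emph{right step}
goes from $n\in R$ to a proper $n\cdot b$. Let $N$ be the set of classes reachable
from old ones by steps. It contains $L\cup R$. Lemma~\ref{lem:diamond} and induction
give the following fact and its dual.
\begin{quote}
$(*)$ If $n\in L$ and a sequence of right steps leads from $n$ to $n'$, then
$n'\in L$. If $n'\cdot a$ is proper, then $n\cdot a$ is proper and the same events
give right steps from $n\cdot a$ to $n'\cdot a$.
\end{quote}

\begin{lemma}\label{lem:Nfinite}
$N=L\cup R$, and this set is finite.
\end{lemma}

\begin{proof}
Call a class \emph{good} if it can be reached from an old class by left steps
alone, and also from an old class by right steps alone. We show that the target of
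every step is good, by induction on the generation of $L$ and $R$. For the first
clause the targets are old. Suppose that $n\cdot b$ is put in $L$ because
$n\in L\cap R$, and that $m=(n\cdot b)\cdot a$ is proper. Then $m$ is reached by a
left step from $n\cdot b$ and, by $(*)$, by a right step from $n\cdot a$. Both of
these are good by induction, so $m$ is good. Thus every member of $N$ is good.

Let $\ell(n)$ be the least number of right steps that lead to $n$ from an old class
$o$. If $\ell(n)=0$, then $n$ is old and lies in $L\cup R$. If $\ell(n)>0$, then by
minimality an unknown in $o$ cannot have a right equation, so it has a left one.
Then $n\in L$ by $(*)$. Moreover each proper $o\cdot a$ is old, so $(*)$ gives
$\ell(n\cdot a)\le\ell(n)$ for each proper $n\cdot a$.

So a left step can increase $\ell$ only if it starts at an old class, and there are
finitely many such steps. Every member of $N$ is reached from an old class by left
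steps, so $\ell$ is bounded on $N$. Each class has finitely many right steps, and
therefore $N$ is finite.
\end{proof}

Call an infinite sequence of steps in $N$ \emph{fair} if it has infinitely many
left steps whenever almost all its classes lie in $L$, and likewise for right steps
and $R$.

\begin{lemma}\label{lem:fair}
A fair sequence has an infinite odd left trace or an infinite even right trace.
\end{lemma}

\begin{proof}
By adding a finite prefix, we may assume that the sequence starts at an old class
$[z]$. Say that $z$ has a left equation. By $(*)$ and fairness, the sequence contains
a left step. By $(*)$ again, its first left step can be moved to the front. This
changes neither the traces nor the tail. After that step we are at the class of a
successor of $z$, which is proper, and we repeat the argument.

We obtain an infinite branch of the canonical system whose two traces are prefixes
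of those of the sequence. An infinite prefix is the whole trace, so the guard gives
the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
For a trivial class $n$, let $\varphi_n$ be its member. For $n\in N$ define
\[
\varphi_n=\begin{cases}\Lr(\varphi_{n\cdot a})&n\in L\setminus R,\\
\Rr(\varphi_{n\cdot b})&n\in R\setminus L,\\
\Lr(\Rr(\varphi_{(n\cdot a)\cdot b}))&n\in L\cap R.\end{cases}
\]
This is a finite system, by Lemma~\ref{lem:Nfinite}. Its infinite branches are fair
sequences, so it is guarded.

Put $\psi^L_n=\Lr(\varphi_{n\cdot a})$ for $n\in L$, and $\psi^L_n=\varphi_n$
otherwise. Define $\psi^R_n$ dually. Outside $L\cap R$ both equal $\varphi_n$. For
$n\in L\cap R$, Lemma~\ref{lem:diamond} gives
\[
\varphi_n=\Lr(\psi^R_{n\cdot a})=\Rr(\psi^L_{n\cdot b}).
\]
Here, if $n\cdot a$ is trivial, it is indefinite, and
$\Rr(\varphi_{(n\cdot a)\cdot b})=\varphi_{n\cdot a}$ by
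Proposition~\ref{prop:indef}; the same goes for $n\cdot b$.

Now consider the system
\[
\xi_n=\Lr(\eta_{n\cdot a}),\qquad\eta_n=\Rr(\xi_{n\cdot b})\qquad(n\in L\cap R),
\]
with the constants $\xi_m=\eta_m=\varphi_m$ for the other classes $m$ that occur.
Its branches alternate left and right steps, so it is guarded by
Lemma~\ref{lem:fair}. Both $(\varphi,\psi^R)$ and $(\psi^L,\varphi)$ solve it. Hence
$\varphi=\psi^L=\psi^R$.

Consequently $z\mapsto\varphi_{[z]}$ satisfies every equation of the canonical
system, whether left or right. By uniqueness $z=\varphi_{[z]}$, and this depends
only on the class of $z$.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~A]
Condition (i) implies (ii), as locally presentable categories are $\mu$-bicomplete.
If $f=g$ in $\cat V$, then $sft=sgt$ in $\cat V$ and hence in $\SP$, so (ii) implies
(iii). If $f\approx g$, take canonical systems for $f$ and $g$ by
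Proposition~\ref{prop:canon}, and apply Proposition~\ref{prop:closed} to their
union. This gives (i).

To decide equality, run two searches in parallel. One enumerates the derivations of
equations in $\cat F$, looking for $f=g$. The other enumerates tests $s$ and $t$,
computes $sft$ and $sgt$ by Lemma~\ref{lem:compose}, and compares them by
Theorem~\ref{thm:finite}. Tests can be enumerated because the guard is a decidable
condition on the cycles of a finite graph. Since (i) and (iii) are equivalent,
exactly one search succeeds.
\end{proof}

\section{Cuts and Three Channels}\label{sec:undec}

In this section we prove both parts of Theorem~B by one construction. No atoms are
used. We keep the notation of Example~\ref{ex:words}.

\subsection{Two finite maps and two automata}

Let $Z=0\times0\times2$, with projections $\pi_0,\pi_1,\pi_2$, and let
$Y=(0\times2)+1$. For $j=0,1$ put $m_j=\tup{\pi_j,\pi_2}:Z\to0\times2$.

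\begin{lemma}\label{lem:gadget}
In $\SP$ we have $m_0\iota\ne m_1\iota$. On the other hand,
$\tup{r,\bang\sigma_0}\iota=\bang\iota'$ for every map $r$ into $0$, in any category
or polycategory with sums and products.
\end{lemma}

\begin{proof}
Neither $\id_0$ nor $\id_2$ is pointed, as one sees in sets. So by the dual of (P1),
no projection of $Z$ factors through another. Hence $m_0\ne m_1$, and $m_0$ factors
through no projection. The vertex $m_0\iota$ is therefore isolated in (S), which
gives the first claim. For the second, the left side is $r$ followed by a map
$0\to Y$, and the only such map is $\bang\iota'$.
\end{proof}

So a difference in the first component is visible when the second is $\pi_2$, and
invisible when the second is constant. We use this to detect that two automata both
accept.

Let $M$ be a deterministic queue machine over $I$, with a given initial queue. At
each step it removes the front letter, appends a word and changes state. We assume
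that its queue never empties. Such machines simulate Turing machines, so no decidable
set contains all the accepting machines and none of the rejecting ones.

We define two deterministic two-tape automata, on tapes that end with $\$$. The
automaton $\mathcal A_1$ compares the tapes symbol by symbol, rejects at the first
difference, and otherwise accepts. The automaton $\mathcal A_2$ checks that the
second tape begins with the initial queue. It then simulates $M$, taking each removed
letter from the first tape and checking each appended word against the second tape.
It rejects if a check fails or it meets $\$$. Otherwise it halts as $M$ does.

\begin{lemma}\label{lem:queue}
If $M$ accepts, both automata accept some pair of tapes. If $M$ rejects, there is a
bound $K$ such that, on every pair of tapes, one of the automata rejects after
reading at most $K$ symbols of each.
\end{lemma}

\begin{proof}
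Let $w$ be the word of all letters ever placed in the queue. If $M$ accepts, use
$w\$$ on both tapes. If $M$ rejects, let $K=|w|+1$. If the tapes differ within $K$
symbols, then $\mathcal A_1$ rejects. Otherwise each letter that $\mathcal A_2$ takes
from the first tape has already been checked on the second. So $\mathcal A_2$ follows
the true computation until a check fails or $M$ rejects.
\end{proof}

Define three finite-state programs, which receive one tape on each of two channels.
The first channel continues with the protocol $Z$.
\begin{itemize}
\item For $j=0,1$, the program $r_j$ runs $\mathcal A_1$ and then reads both tapes to
their ends. It finishes with $\pi_j$ if $\mathcal A_1$ accepted, and with $\pi_0$ if
it rejected. After a rejection, $r_0$ and $r_1$ use the same unknowns.
\item The program $d$ runs $\mathcal A_2$. If that accepts, $d$ reads both tapes to
their ends and outputs the bit obtained by $\pi_2$. If it rejects, $d$ at once becomes
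the constant with value $\sigma_0$.
\end{itemize}

\subsection{Two channels with cut}

\begin{proof}[Proof of Theorem~B(i)]
Read the programs as processes $r_j:W\!\cdot Z\to0^W$ and $d:W\!\cdot Z\to2^W$. After
a rejection $d$ is $\bang p$, where $p$ is the point of $2^W$ with all components
$\sigma_0$, or is $\bang\sigma_0$ if the second tape has ended. By finality there is a
unique map $\theta:0^W\times2^W\to Y^W$ with
\[
\theta\pi_{\$}=(\pi_{\$}\times\pi_{\$})\iota,\qquad
\theta\pi_i=(\pi_i\times\pi_i)\theta\quad(i\in I).
\]
Put $f_j=\tup{r_j,d}\theta:W\!\cdot Z\to Y^W$.

If $M$ accepts, compose $f_j$ with the injections and projections that spell an
accepted pair of tapes. The result is $m_j\iota$, so $f_0\ne f_1$.

Suppose that $M$ rejects. It suffices to compare the components of $f_0$ and $f_1$
at the finitely many pairs $(u,v)$ of tape prefixes that have length $K$ or end
earlier with $\$$. If $\mathcal A_1$ rejects within $(u,v)$, then $r_0$ and $r_1$
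have the same component there, and so do $f_0$ and $f_1$.

Otherwise $\mathcal A_2$ rejects within $(u,v)$. If $v$ ends with $\$$, both
components are $\bang\iota'$, by Lemma~\ref{lem:gadget}. If not, each has the form
$r\zeta$, where $\zeta=\tup{\id,\bang p}\theta:0^W\to Y^W$. Now
$\zeta\pi_{\$}=\bang\iota'$ and $\zeta\pi_i=\pi_i\zeta$. By finality $\zeta=\bang p'$,
where $p'$ has all components $\iota'$. So $r\zeta$ does not depend on $r$. Hence
$f_0=f_1$.

A decision procedure would therefore separate the accepting machines from the
rejecting ones.
\end{proof}

Note that the only map used that is not given by a cut-free proof is the fixed map
$\theta$.

\subsection{Three channels without cut}

A three-channel system has unknowns $x_1,x_2\vdash y$, and its left equations may act
on either input. A \emph{model} is a polycategory with sums and products, in the sense
of~\cite{Pas}, in which each node is the sum or product of its successors. Two
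unknowns are equal in a class of models if they agree in every solution in every
model of the class. Theorem~B(ii) holds in the following strong form.

\begin{theorem}
There is a $\mu$-bicomplete $*$-autonomous category $\cat K$ such that, for every
class of models containing $\cat K$, equality of cut-free circular proofs of
$W\!\cdot Z,\ W\!\cdot1\vdash Y$ is undecidable.
\end{theorem}

\begin{proof}
Read the programs as cut-free circular proofs $r_j$ of
$W\!\cdot Z,W\!\cdot1\vdash0$ and $d$ of $W\!\cdot Z,W\!\cdot1\vdash2$. Every infinite
branch is odd on one of the inputs. Put $f_j=\tup{r_j,d}\iota$.

If $M$ rejects, split both inputs into prefixes as above. On each pair of prefixes,
either $r_0$ and $r_1$ agree, or $d$ is $\bang\sigma_0$ and Lemma~\ref{lem:gadget}
applies. So $f_0=f_1$ in every model.

To construct $\cat K$, give $\cat C=\cat{Set}\times\cat V$ the square-zero monoidal
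structure
\[
(S,A)\otimes(S',A')=(S\times S',\ S\cdot A'+S'\cdot A),
\]
where $S\cdot A'$ is a copower. It is symmetric, has unit $(1,0)$, and is closed, with
\[
(S,A)\multimap(S',A')=\bigl(S'^{\,S}\times\cat V(A,A'),\ A'^{\,S}\bigr).
\]
Then $\cat K=\cat C\times\cat C^{\mathrm{op}}$ is $*$-autonomous, by Chu's
construction~\cite{Bar} at the terminal object. It is complete and cocomplete. It is
$\mu$-bicomplete because $\cat C$ is locally presentable and $\mu$-bicompleteness is
preserved by duals and products. The projection $\cat K\to\cat V$ preserves sums and
products, so $m_0\iota\ne m_1\iota$ in $\cat K$.

In $\cat K$ the object $(W\!\cdot Z)\otimes(W\!\cdot1)$ is a sum of copies of
$Z\otimes1$ indexed by pairs of words, so our equations have exactly one solution.
Suppose that $M$ accepts. Restrict $f_j$ to an accepted pair, and compose with the map
from the tensor unit to $1$. The result is $m_j\iota$, so $f_0\ne f_1$ in $\cat K$.
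Again a decision procedure would separate the accepting machines from the rejecting
ones.
\end{proof}

\section{Conclusion and Further Directions}

For finite-state processes on two channels, finite tests and the laws of
$\mu$-bicomplete categories give the same equality, and it is decidable. With a third
channel, or with one fixed map defined by coiteration, equality is undecidable. The
units are central to both results. On two channels the information lost at an
injection is described by a regular set of paths. On three channels it can depend on
the intersection of two rational relations.

\paragraph{Further directions}
Our procedure comes with no complexity bound, and the exact complexity of the
two-channel problem remains open. The undecidability proof for three channels uses a
lossy injection. Without lossy events, processes on many channels resemble
deterministic multitape automata, whose equivalence is decidable~\cite{HK}. We do not
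know whether the finitary laws are complete in that case.

\end{document}
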